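\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\aW}{\widehat{W}}
\newcommand{\aD}{\widehat{\Delta}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sch}{sch}
\DeclareMathOperator{\Lie}{Lie}
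\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\codim}{codim}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}

\begin{document}

\title{Rationality of line defect Schur indices and\\ characters of vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Schur index of a four-dimensional $\mathcal N=2$ superconformal gauge theory in the presence of a line defect. For any gauge group and matter, we prove that all Wilson line indices are combinations of finitely many of them, with coefficients rational in $q$. For full hypermultiplets the same holds for all Wilson--'t~Hooft lines. For a class of theories containing $\mathcal N=4$ Yang--Mills theory of every Lie type, conformal SQCD for the classical groups, and all linear and circular quivers, we construct finitely many modules over the vertex algebra of the theory whose characters span all line defect indices over rational functions. For these theories this solves the problem of C\'ordova, Gaiotto and Shao on character expansions of line defect indices.
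\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\subsection{Summary}
The Schur index of a four-dimensional $\mathcal N=2$ superconformal theory is the vacuum supercharacter of a vertex algebra $\cV$ \cite{BLLPRR}. The index can be decorated by a line defect \cite{GKL,CGS}, and the decorated index is in general not the character of a $\cV$-module. Nevertheless, C\'ordova, Gaiotto and Shao \cite{CGS} found that in all their examples it is a \emph{combination} of such characters with coefficients depending on $q$. They left the explanation as an open problem. For $SU(2)$ with four flavors their combination is infinite. Guo, Li, Pan and Wang \cite{GLPW} found a sharper pattern in class $\mathcal S$ theories of type $A_1$ and in several gauge theories of small rank: Wilson line indices are \emph{finite} combinations of a fixed set of functions, with \emph{rational} coefficients. Closed formulas are also known for Wilson lines in the $U(n)$ theory with adjoint matter \cite{HO} and in rank one $\mathcal N=3$ theories \cite{GNPZ}. These results come from evaluating the integrals case by case. The functions which appear, typically residues of the integrand, are recognized as characters through known free field realizations or modular differential equations \cite{PWZ,ZPW}.

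Here we prove finiteness and rationality for all superconformal gauge theories (Theorem \ref{ratth}). We prove the character expansion for the theories which we call massive (Theorem \ref{charth}). Both results hold in arbitrary rank, and for full hypermultiplets they include 't~Hooft and dyonic lines. We do not treat non-Lagrangian theories, or the relation to the Verlinde algebra which \cite{CGS} observed for them.

The method is to consider, together with the index, the integrals of the same function over all translates of the compact torus. Translation by a cocharacter multiplies a monomial insertion by a power $q^k$. It also produces wall-crossing terms, which are integrals of smaller rank. The resulting system of equations is triangular with diagonal entries $1-q^k$, so it can be solved in rational functions. The integrals which remain have no insertion, and we realize them as characters of BRST reductions of suitable $\beta\gamma$-modules.

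Several ingredients have antecedents. The algebra attached to the chambers of a hyperplane arrangement is a $K$-theoretic form of Webster's construction \cite{Web}. The trace property of the index is discussed in \cite{GT}, and traces on some rank one Coulomb branches were analyzed in \cite{KV}. Our reduction of 't~Hooft lines adapts the method used by He and Nie \cite{HN} for cocenters of affine Hecke algebras. Residual cosets and their use in contour shifts are due to Heckman and Opdam \cite{HeOp}. An expansion of sphere traces in characters for abelian three-dimensional theories is given in \cite{GHRWZ}.

In the rest of this section we fix notation, state three reduction theorems, and deduce the main results from them. Sections \ref{secdiff}, \ref{secres} and \ref{secmod} each prove one reduction theorem. Section \ref{secex} shows that the theories listed in the abstract are massive.

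\subsection{Superconformal gauge theories}
Let $G$ be a simply connected semisimple complex group of rank $r$, with maximal torus $T$, Weyl group $W$ and roots $\Delta$. Let $X$ and $Y$ be the character and cocharacter lattices of $T$, and put $V=Y\otimes\R$. Let $M$ be a symplectic representation of $G\times A$, where $A$ is a torus, called the flavor torus. Choose a $T\times A$-stable Lagrangian splitting $M=N\oplus N^*$, and let $(w_i,f_i)$ be the weights of $T\times A$ on $N$. We always assume that the theory is \emph{superconformal}:
\begin{equation}\label{conf}
\sum_i w_i(\mu)^2=\sum_{\alpha\in\Delta}\alpha(\mu)^2,\qquad \mu\in V .
\end{equation}
The theory is of \emph{cotangent type} if $N$ is $G$-stable and some cocharacter $\varepsilon$ of $A$ acts on $N$ with weight one. The second condition can always be achieved by enlarging $A$.

Put $\theta(u)=(u;q)_\infty(q/u;q)_\infty$. The \emph{Schur integrand} is the following function of $x\in T$:
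$$
Z(x)=(q;q)_\infty^{2r}\,\frac{\prod_{\alpha\in\Delta}\theta(x^\alpha)}{\prod_i\theta(q^{1/2}x^{w_i}a^{f_i})},\qquad a\in A .
$$
The affine Weyl group $\aW=W\ltimes Y$ acts on $V$, and acts on $T$ with $\mu\in Y$ sending $x$ to $q^\mu x$. It acts on functions by $(gF)(x)=F(g^{-1}x)$. The function $Z$ is $\aW$-invariant. Indeed, it depends only on $M$, so it is $W$-invariant. For translations use $\theta(q^ku)=(-u)^{-k}q^{-k(k-1)/2}\theta(u)$ and (\ref{conf}). Here $\sum_i w_i(\mu)$ is even by (\ref{conf}), and $\sum_i w_i\otimes f_i=0$ because $G$ is semisimple.

Fix a real cocharacter $\varphi$ of $A$ such that $|f_i(\varphi)|<1/2$ for all $i$ and $f(\varphi)\notin\Q$ for every nonzero character $f$ of $A$. All our identities are identities of functions of $q$ and $\log a$ on the set
\begin{equation}\label{dom}
0<q<1,\qquad \mathrm{Re}\,\log a=\varphi\log q .
\end{equation}
The coefficients lie in the Noetherian rings
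$$
R=\C[q^{\pm1/2},a^{\pm1}]\big[(1-q^k)^{-1}:k\ge1\big],\qquad R_d=R[q^{1/d},a^{1/d}].
$$
We write $P=R[X]$ for the ring of Laurent polynomials in $x$.

A triple $\omega=(\lambda,f,k)$, consisting of characters of $T$ and $A$ and a number $k$, defines a monomial and an affine function on $V$:
$$
x^\omega=q^ka^fx^\lambda,\qquad \omega(\eta)=\lambda(\eta)+f(\varphi)+k .
$$
Let $\aD=\{(\alpha,0,k):\alpha\in\Delta,\ k\in\Z\}$ be the set of affine roots. Let $\Omega=\{(w_i,f_i,k):k\in\frac12+\Z\}$ be the multiset of \emph{matter weights}. Apart from $(q;q)^{2r}_\infty$, the numerator of $Z$ has one factor $1-x^{\pm\alpha}$ for each $\alpha\in\aD$. The denominator has one factor $1-x^{\pm\omega}$ for each $\omega\in\Omega$. The zero sets in $V$ of the matter weights are called \emph{walls}. For $\eta$ on no wall put
$$
T_\eta=\{x:\ |x^\lambda|=q^{\lambda(\eta)}\ \text{for all }\lambda\in X\},\qquad J_\eta(F)=\oint_{T_\eta}Z\,F .
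$$
All such integrals are taken with respect to the invariant probability measure.

\subsection{Line defects}\label{seclines}
A \emph{Wilson line} is an element $\cO\in P^W$. Its index is $I(\cO)=|W|^{-1}J_0(\cO)$.

For a theory of cotangent type, general lines are $q$-difference operators. For $\alpha\in\aD$ let $s_\alpha\in\aW$ be the reflection and $D_\alpha=(1-x^\alpha)^{-1}(1-s_\alpha)$. Let $\cH$ be the algebra of operators on $P$ generated by $P$ and the $D_\alpha$. Let $P_{\rm loc}$ be obtained from $P$ by inverting all $1-x^\alpha$ with $\alpha\in\aD$. For $\eta,\eta'$ on no wall put
$$
\sm(\eta,\eta')=\prod_{\omega\in\Omega:\ \omega(\eta)>0>\omega(\eta')}(1-x^\omega).
$$
Write $\tau_\mu\in\aW$ for the translation by $\mu$, and $\mathrm{sym}=|W|^{-1}\sum_{w\in W}w$.

\begin{Definition}\label{defline}
A \emph{line operator} is a finite sum $\cO=\sum_{\mu\in Y}\cO_\mu\tau_\mu$ such that $\cO\cdot\mathrm{sym}\in\cH$ and $\cO_\mu\in\sm(0,\mu)P_{\rm loc}$ for all $\mu$. Its index is
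$$I(\cO)=|W|^{-1}J_0(\cO_0).$$
\end{Definition}

The poles of $\cO_0$ are cancelled by zeros of $Z$, see Section \ref{sechecke}. This is the usual localization formula for the index \cite{GKL,CGS,GT}, and $\cO_0$ is the bubbling term of magnetic charge zero.

Definition \ref{defline} covers the quantized $K$-theoretic Coulomb branch, that is, all Wilson--'t~Hooft lines and their products. Indeed, the abelianization map of \cite[\S5]{BFN}, \cite[\S8]{FT} factors through the $K$-theory of the affine Grassmannian, which gives the first condition \cite{KK}. It also factors through the localized Coulomb branch of $(T,N)$, which gives the second. Residue descriptions of this kind are studied in \cite{Kly}. Other normalizations conjugate $\cO$ by a function of $x$ and do not change $\cO_0$. We use nothing about Coulomb branches beyond Definition \ref{defline}.

\begin{Theorem}\label{ratth}
In every superconformal gauge theory there are finitely many Wilson lines $\cO^{1},\dots,\cO^{k}$ such that the index of any Wilson line $\cO$ has the form
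$$
I(\cO)=\sum_{j=1}^k c_j(\cO)\,I(\cO^{j}),\qquad c_j(\cO)\in R .
$$
For a theory of cotangent type the same holds with ``line operator'' in place of ``Wilson line''.
\end{Theorem}

The coefficients are Laurent polynomials in $a$, and the indices are holomorphic in $a$ for $q^{1/2}<|a^{f_i}|<q^{-1/2}$. So these identities can be restricted to any subtorus of $A$, including $a=1$.

\subsection{The vertex algebra}\label{secvoa}
Let $\mathcal C$ be the tensor product of the $\beta\gamma$-system of $M$, with generators of conformal weight $1/2$, and the $bc$-system of $\fg=\Lie G$, with generators of weights $1$ and $0$. By (\ref{conf}) the BRST operator $Q$ squares to zero. For $\xi\in\fg[z^{\pm1}]$ let $b^\xi$ be the corresponding ghost mode and put $\mathcal L^\xi=[Q,b^\xi]$. These operators define an action of the loop algebra of level zero, and $[\mathcal L^\xi,b^{\xi'}]=b^{[\xi,\xi']}$. Let $\mathcal C_{\rm rel}$ be the vertex subalgebra killed by $b^\xi$ and $\mathcal L^\xi$ for all $\xi\in\fg$. The vertex superalgebra of the theory is \cite{BLLPRR}
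$$
\cV=H^\bullet(\mathcal C_{\rm rel},Q).
$$
It contains a conformal vector and the currents of $A$. Denote their zero modes by $L_0$ and $K^{u}$, $u\in\Lie A$. A $\cV$-module $\cM$ is \emph{of finite type} if these operators are diagonalizable with finite-dimensional joint eigenspaces, and the series
$$
\sch\cM=\str_{\cM}\,q^{L_0}\exp K^{\log a}
$$
converges absolutely on (\ref{dom}).

For a closed subgroup $\Gamma\subset T\times A$ we write $\Gamma^0$ for its identity component, $N^\Gamma$ and $\fg^\Gamma$ for the fixed subspaces, and $G^\Gamma\subset G$ for the connected subgroup with Lie algebra $\fg^\Gamma$.

\begin{Definition}
A theory of cotangent type is \emph{massive} if the following holds for every closed subgroup $\Gamma\subset T\times A$ which maps onto $A$.
\begin{itemize}
\item[(M1)] $G^\Gamma$ has a dense orbit in $N^\Gamma$.
\item[(M2)] If a point $v$ of this orbit has a stabilizer of dimension $\dim(\Gamma\cap T)$, then the $G^{\Gamma^0}$-orbit of $v$ is dense in $N^{\Gamma^0}$.
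\end{itemize}
\end{Definition}

Informally, (M1) says that no Higgs moduli survive a generic mass deformation.

\begin{Proposition}\label{propex}
The following superconformal theories are massive. In each case $A$ scales the listed summands of $N$ independently.
\begin{enumerate}
\item $\mathcal N=4$ Yang--Mills theory: $G$ is any simple group and $N=\fg$.
\item Conformal SQCD: $G=SL_n$, $Spin_n$ or $Sp_{2n}$, and $N$ is the sum of $2n$, $n-2$ or $2n+2$ standard representations respectively.
\item Linear and circular quivers: $G=\prod_j SL(V_j)$, where $j$ runs over the vertices of an oriented path or cycle. Here $N$ is the sum of $\mathrm{Hom}(V_j,V_{j'})$ over the arrows $j\to j'$ and of copies of the $V_j$, subject to (\ref{conf}).
\end{enumerate}
\end{Proposition}

\begin{Theorem}\label{charth}
For a massive theory there are an integer $d$ and $\cV$-modules $\cM_1,\dots,\cM_k$ of finite type such that, for every line operator $\cO$,
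$$
I(\cO)=\sum_{j=1}^k c_j(\cO)\,\sch\cM_j,\qquad c_j(\cO)\in R_d .
$$
\end{Theorem}

For a theory which is not massive we have only Theorem \ref{ratth}, and we do not claim that its generators are combinations of characters.

\subsection{Reduction theorems}
Let $\cJ$ be the $R$-module spanned by the functions $J_\eta(x^\lambda)$, for all $\lambda\in X$ and all $\eta$ on no wall. The first theorem removes magnetic charges, at the cost of moving the contour.

\begin{Theorem}\label{thwilson}
For a theory of cotangent type, the index of every line operator lies in $\cJ$.
\end{Theorem}

By a \emph{coset} we mean a family of subsets of $T$ of the form
\begin{equation}\label{coset}
\Sigma=t\,q^{\xi}\exp\big(\sigma(\log a)\big)\,S .
\end{equation}
Here $S\subset T$ is a subtorus, $t\in T$ has finite order, $\xi\in Y\otimes\Q$, and $\sigma:\Lie A\to\Lie T$ is a linear map defined over $\Q$. Let $Y_S$ be the cocharacter lattice of $S$. The coset meets $T_\eta$ exactly when $\eta$ lies in
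$$\Sigma_\R=\xi+\sigma(\varphi)+Y_S\otimes\R.$$
A point of $\Sigma_\R$ is \emph{generic} if every element of $\Omega\cup\aD$ which vanishes at it vanishes on all of $\Sigma_\R$.

Let $\Omega_\Sigma\subset\Omega$ and $\aD_\Sigma\subset\aD$ consist of the elements whose monomials are identically $1$ on $\Sigma$. A monomial which is constant on $\Sigma$ equals a root of unity times $q^ka^f$, with $k$ and $f$ rational. By the choice of $\varphi$, it has modulus $1$ only if $k=0$ and $f=0$. So the two sets do not depend on the point of (\ref{dom}). Put
$$
Z_\Sigma=\left.Z\cdot\frac{\prod_{\omega\in\Omega_\Sigma}(1-x^\omega)}{\prod_{\alpha\in\aD_\Sigma}(1-x^\alpha)}\right|_\Sigma,
\qquad
i(\Sigma)=|\Omega_\Sigma|-|\aD_\Sigma|-\codim\Sigma .
$$
We call $\Sigma$ \emph{residual} if $i(\Sigma)=0$. For example, $T$ is residual.

\begin{Theorem}\label{thres}
For every superconformal theory, $\cJ$ is a finitely generated $R$-module. If the theory is massive, then for some $d$ it is contained in the $R_d$-span of finitely many integrals
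\begin{equation}\label{resint}
\oint_{\Sigma\cap T_\eta}Z_\Sigma,\qquad \Sigma\ \text{residual},\quad \eta\in\Sigma_\R\ \text{generic}.
\end{equation}
\end{Theorem}

\begin{Theorem}\label{thmod}
For a massive theory, each integral (\ref{resint}) is a finite $\C$-linear combination of supercharacters of $\cV$-modules of finite type.
\end{Theorem}

As an illustration take $\mathcal N=4$ theory for $SL_2$, with root $\alpha$. For $k\neq0$, moving the contour from $|x^\alpha|=1$ to $|x^\alpha|=q$ gives
$$
J_0(x^{k\alpha})=q^{(k-1)/2}\,\frac{a^k-a^{-k}}{1-q^k}\cdot\frac{a\,\theta(q^{1/2}a)}{\theta(a^2)} .
$$
The last factor comes from the residual points $x^\alpha=q^{1/2}a^{\pm1}$. Compare \cite[\S3.1]{GLPW}.

\subsection{Proof of Theorems \ref{ratth} and \ref{charth}}
Indices of Wilson lines lie in $\cJ$ by definition. In cotangent type all indices lie in $\cJ$ by Theorem \ref{thwilson}. By Theorem \ref{thres}, $\cJ$ is a Noetherian $R$-module. Hence the submodule spanned by the indices is spanned by finitely many of them, which is Theorem \ref{ratth}. For a massive theory, Theorem \ref{thres} expresses every index through finitely many integrals (\ref{resint}). Theorem \ref{thmod} expresses these through finitely many characters, which gives Theorem \ref{charth}. $\Box$

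\section{Difference operators and traces}\label{secdiff}
In this section the theory is of cotangent type, so $\Omega$ is $\aW$-stable and all $f_i$ are nonzero. This has two consequences. First, $1-x^\omega$ and $1-x^\alpha$ are coprime in the factorial ring $P$, for $\omega\in\Omega$ and $\alpha\in\aD$. Second, no wall contains an affine subspace defined over $\Q$. A \emph{chamber} is a component of the complement in $V$ of the walls and the affine root hyperplanes. Unless we say otherwise, $\eta,\eta',\dots$ lie in chambers.

\subsection{The nil-Hecke algebra}\label{sechecke}
We write elements of $\cH$ as $h=\sum_{g\in\aW}h_g\,g$ with $h_g\in P_{\rm loc}$, and denote the identity of $\aW$ by $e$. Put
$$
\sd(\eta,\eta')=\prod_{\alpha\in\aD:\ \alpha(\eta)>0>\alpha(\eta')}(1-x^\alpha),
$$
and let $\ell(\eta,\eta')$ be the number of factors. The function $\ell$ is $\aW$-invariant and satisfies the triangle inequality. We use two standard facts \cite{KK,GKV}. They hold for every $h\in\cH$.
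\begin{itemize}
\item[(H1)] The denominator of $h_g$ divides a product of factors $1-x^\alpha$ over a set of pairwise non-proportional affine roots.
\item[(H2)] If $h_g=0$ whenever $\ell(\eta,g\eta)>n$, then $\sd(\eta,g\eta)\,h_g\in P$ whenever $\ell(\eta,g\eta)=n$.
\end{itemize}
Property (H2) expresses the fact that the products of the $D_\alpha$ along reduced words form a basis of $\cH$ over $P$. The numerator of $Z$ is divisible by $(1-x^\alpha)^2$ for every affine root. So $J_\eta(F)$ is defined for any $\eta$ on no wall when $F$ is a coefficient $h_g$, or a product of two such coefficients or their $\aW$-translates.

\subsection{Operators between chambers}
Define
$$
\cA(\eta,\eta')=\{h\in\cH:\ h_g\in\sm(\eta,g\eta')P_{\rm loc}\ \text{for all } g\}.
$$
Let $\cA_{\le n}(\eta,\eta')$ be the subspace in which $h_g=0$ whenever $\ell(\eta,g\eta')>n$. These spaces depend only on the chambers of $\eta$ and $\eta'$. Since $\sm(\eta,\eta'')$ divides $\sm(\eta,\eta')\sm(\eta',\eta'')$, we have
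$$
\cA_{\le n}(\eta,\eta')\,\cA_{\le n'}(\eta',\eta'')\subset\cA_{\le n+n'}(\eta,\eta''),\qquad g\in\cA_{\le0}(g\eta,\eta).
$$

\begin{Lemma}\label{lemb}
There is $b(\eta,\eta')\in\cA(\eta,\eta')$ whose coefficient of $e$ is $\sm(\eta,\eta')/\sd(\eta,\eta')$, and whose other nonzero terms $g$ satisfy $\ell(\eta,g\eta')<\ell(\eta,\eta')$. If no wall separates $\eta$ from $\eta'$, it is a product of operators $D_\alpha$ for roots separating them.
\end{Lemma}
\begin{proof}
Suppose first that the two chambers are adjacent. If they are separated by a wall, take $b=\sm(\eta,\eta')$. If they are separated by a root $\alpha$ with $\alpha(\eta)>0$, then $s_\alpha$ interchanges them, and we take $b=D_\alpha$. In general, perturb the segment $[\eta,\eta']$ so that it crosses the separating hyperplanes one at a time, and multiply the operators attached to the crossings. By the triangle inequality, a term of the product which uses at least one reflection has $\ell(\eta,g\eta')<\ell(\eta,\eta')$.
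\end{proof}

\subsection{The trace property}
For $h\in\cA(\eta,\eta)$ put $\Tr_\eta(h)=J_\eta(h_e)$. If $\cO$ is a line operator and $\eta$ is close to $0$, then $\cO\cdot\mathrm{sym}\in\cA(\eta,\eta)$ and
\begin{equation}\label{indtr}
I(\cO)=\Tr_\eta(\cO\cdot\mathrm{sym}).
\end{equation}

\begin{Lemma}\label{lemtr}
If $h\in\cA(\eta,\eta')$ and $h'\in\cA(\eta',\eta)$, then $\Tr_\eta(hh')=\Tr_{\eta'}(h'h)$.
\end{Lemma}
\begin{proof}
Put $F_g=h_g\,g(h'_{g^{-1}})$. Then $(hh')_e=\sum_g F_g$ and $(h'h)_e=\sum_g g^{-1}(F_g)$. The function $F_g$ is divisible by $\sm(\eta,g\eta')\,\sm(g\eta',\eta)$. This product contains $1-x^\omega$ for every matter weight which changes sign between $\eta$ and $g\eta'$. By (H1), $F_g$ has at most double poles along affine roots. So $ZF_g$ is holomorphic over the segment $[\eta,g\eta']$. By Cauchy's theorem and the invariance of $Z$,
$$J_\eta(F_g)=J_{g\eta'}(F_g)=J_{\eta'}(g^{-1}F_g).\qedhere$$
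\end{proof}

\subsection{Proof of Theorem \ref{thwilson}}
We show by induction on $n$ that $\Tr_\eta\cA_{\le n}(\eta,\eta)\subset\cJ$ for all $\eta$. By (\ref{indtr}) this is enough. For $n=-1$ there is nothing to prove.

Say that $h\in\cA_{\le n}(\eta,\eta)$ has \emph{type} $g$ if $h_{g'}=0$ for all $g'\neq g$ with $\ell(\eta,g'\eta)=n$. For any $h\in\cA_{\le n}(\eta,\eta)$ and any $g$ with $\ell(\eta,g\eta)=n$, (H2) and coprimality give
$$
h_g=F_g\,\sm(\eta,g\eta)/\sd(\eta,g\eta),\qquad F_g\in P .
$$
Hence $h\equiv\sum_g F_g\,b(\eta,g\eta)\,g$ modulo $\cA_{\le n-1}$. So we may assume that $h$ has type $g$, with $\ell(\eta,g\eta)=n$.

\medskip\noindent\emph{Case 1: $g$ has infinite order.} Write $g=\tau_\mu w$. The projection of $\mu$ to $V^w$ is nonzero, so there is a $w$-invariant $\lambda\in X$ with $\lambda(\mu)\ne0$. Then $g(x^\lambda)=q^kx^\lambda$ with $k\neq0$. Thus $q^kx^\lambda hx^{-\lambda}-h$ lies in $\cA_{\le n-1}(\eta,\eta)$. Its trace is $(q^k-1)\Tr_\eta(h)$, and $q^k-1$ is invertible in $R$. So $\Tr_\eta(h)\in\cJ$.

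\medskip\noindent\emph{Case 2: $g$ has finite order.} Choose $\eta'$ in a chamber, very close to the midpoint of $[\eta,g\eta]$. No hyperplane separates $\eta'$ from both endpoints, so $\sm$ and $\sd$ are multiplicative along $\eta,\eta',g\eta$. Therefore
$$
h\equiv \big(F_g\,b(\eta,\eta')\big)\big(b(\eta',g\eta)\,g\big)\quad\text{modulo }\cA_{\le n-1}(\eta,\eta).
$$
Let $h'$ be the product of the same two factors in the opposite order. It lies in $\cA_{\le n}(\eta',\eta')$ and has type $g$. By Lemma \ref{lemtr} and induction, $\Tr_\eta(h)\equiv\Tr_{\eta'}(h')$ modulo $\cJ$. If $\ell(\eta',g\eta')\ne n$, then $h'\in\cA_{\le n-1}$ and we are done. Otherwise we repeat the step.

The iterates of the map $\eta\mapsto(\eta+g\eta)/2$ converge to the orthogonal projection $\eta_*$ of $\eta$ to the fixed subspace of $g$. This subspace is defined over $\Q$, so it lies in no wall. After moving the initial point inside its chamber, we may assume that $\eta_*$ is on no wall. Take a ball centered at $\eta_*$ which meets no wall, and meets only those root hyperplanes which contain $\eta_*$. If the perturbations are small enough, finitely many steps bring $\eta$ into this ball.

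We may therefore assume that $\eta$ is in the ball and $h=F\,b(\eta,g\eta)\,g$ with $F\in P$. By Lemma \ref{lemb}, $h$ is supported on the finite stabilizer $W_*\subset\aW$ of $\eta_*$. Moving the contour to $\eta_*$ and averaging gives
$$
\Tr_\eta(h)=|W_*|^{-1}J_{\eta_*}\Big(\sum_{w\in W_*}w(h_e)\Big).
$$
The sum is the trace of $h$ as a linear operator on the fraction field of $P$ over its subfield of $W_*$-invariants. Since $h$ preserves the finite $P^{W_*}$-module $P$, this trace is integral over $P^{W_*}$. So it lies in $P$, and $\Tr_\eta(h)\in\cJ$. $\Box$

\section{Residues}\label{secres}
\subsection{Wall-crossing}
Let $\Sigma$ be a coset as in (\ref{coset}). If $\omega\in\Omega$ is not constant on $\Sigma$, the equation $x^\omega=1$ cuts out finitely many cosets of codimension one in $\Sigma$. We call them the \emph{polar divisors} of $\Sigma$. There are finitely many of them modulo translation by $q^{Y_S}$.

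Call a meromorphic function $F$ on $\Sigma$, depending on the parameters (\ref{dom}), \emph{elliptic} if it is $q^{Y_S}$-invariant and its only singularities are poles of bounded order along polar divisors. The functions $Z_\Sigma$ are elliptic.

Let $\Sigma'$ be a polar divisor, parallel to a subtorus $S'\subset S$. Fix a cocharacter $\nu$ with $Y_S=Y_{S'}\oplus\Z\nu$, and expand
$$
F(xe^{u\nu})=\sum_{j\ge1}F_{\Sigma',j}(x)\,u^{-j}+O(1),\qquad x\in\Sigma' .
$$
The sum is finite, and the coefficients $F_{\Sigma',j}$ are elliptic on $\Sigma'$. Given generic points $\eta,\eta'\in\Sigma_\R$, join them by a path which crosses the hyperplanes $\Sigma'_\R$ transversally and at generic points $\zeta$. The residue theorem in the variable $e^u$ gives
\begin{equation}\label{wc}
\oint_{\Sigma\cap T_\eta}x^\lambda F-\oint_{\Sigma\cap T_{\eta'}}x^\lambda F
=\sum_{(\Sigma',\zeta)}\pm\sum_{j\ge1}\frac{\lambda(\nu)^{j-1}}{(j-1)!}\oint_{\Sigma'\cap T_\zeta}x^\lambda F_{\Sigma',j},
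\end{equation}
where the outer sum is over the finitely many crossings. Distinct divisors crossed at the same point are disjoint, so they contribute separately.

Let $\cJ(\Sigma,F)$ be the $R_d$-span of the integrals $\oint_{\Sigma\cap T_\eta}x^\lambda F$, for all $\lambda\in X$ and all generic $\eta\in\Sigma_\R$. We take $d$ so divisible that the monomials $x^\lambda$ which are constant on $\Sigma$ take values in $R_d$.

\begin{Lemma}\label{lemrec}
For any generic $\eta_0\in\Sigma_\R$,
$$
\cJ(\Sigma,F)\subset R_d\oint_{\Sigma\cap T_{\eta_0}}F\ +\ \sum_{\Sigma',\,j}\cJ(\Sigma',F_{\Sigma',j}),
$$
where $\Sigma'$ runs over representatives of the polar divisors modulo $q^{Y_S}$.
\end{Lemma}
\begin{proof}
Translation by $q^{Y_S}$ preserves $F$ and multiplies $x^\lambda$ by a power of $q$. So the finite sum $\cJ'$ on the right contains all the terms on the right of (\ref{wc}). Hence $\oint_{\Sigma\cap T_\eta}x^\lambda F$ is independent of $\eta$ modulo $\cJ'$.

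If $\lambda$ is trivial on $S$, then $x^\lambda$ is a constant in $R_d$, and we take $\eta=\eta_0$. Otherwise choose $\mu\in Y_S$ with $\lambda(\mu)\neq0$. Replacing $\eta$ by $\eta+\mu$ multiplies the integral by $q^{\lambda(\mu)}$. Since $1-q^{\lambda(\mu)}$ is invertible, the integral lies in $\cJ'$.
\end{proof}

\subsection{Residual cosets}\label{secgamma}
Assume now that the theory is massive. Given a coset (\ref{coset}), let $\Gamma_1\subset T\times A$ be the closed subgroup generated by
$$
S\times1,\qquad (\exp\sigma(u),\exp u)\ \ (u\in\Lie A),\qquad (\exp2\pi i\xi,\exp\pi i\varepsilon).
$$
Let $\Gamma$ be generated by $\Gamma_1$ and $(t,1)$. Both groups map onto $A$, they have the same identity component, and $(\Gamma\cap T)^0=S$.

The matter weight $(w_i,f_i,k)$ vanishes on $\Sigma_\R$ exactly when
$$w_i|_S=1,\qquad w_i\circ\sigma+f_i=0,\qquad k=-w_i(\xi).$$
Such a half-integer $k$ exists exactly when $(w_i,f_i)$ is trivial on $\Gamma_1$. This matter weight belongs to $\Omega_\Sigma$ exactly when in addition $t^{w_i}=1$. The same holds for affine roots. So we have bijections
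\begin{equation}\label{dict}
\begin{aligned}
\{\omega\in\Omega:\omega|_{\Sigma_\R}=0\}&\leftrightarrow\{\text{weights of }N^{\Gamma_1}\},&\ \Omega_\Sigma&\leftrightarrow\{\text{weights of }N^\Gamma\},\\
\{\alpha\in\aD:\alpha|_{\Sigma_\R}=0\}&\leftrightarrow\{\text{roots of }\fg^{\Gamma_1}\},&\ \aD_\Sigma&\leftrightarrow\{\text{roots of }\fg^\Gamma\}.
\end{aligned}
\end{equation}

\begin{Lemma}\label{lemineq}
Every coset satisfies $i(\Sigma)\le0$. If $\Sigma$ is residual, there is $v\in N^\Gamma$ whose stabilizer in $\fg^\Gamma$ is $\Lie S$ and such that $\fg^{\Gamma_1}v=N^{\Gamma_1}$.
\end{Lemma}
\begin{proof}
By (\ref{dict}), $i(\Sigma)=\dim N^\Gamma-\dim G^\Gamma+\dim S$. Take $v$ in the dense orbit given by (M1). Its stabilizer contains $S$ and has dimension $\dim S-i(\Sigma)$. This proves the inequality and identifies the stabilizer when $i(\Sigma)=0$. In that case $\fg^{\Gamma^0}v=N^{\Gamma^0}$ by (M2). The map $\fg^{\Gamma^0}\to N^{\Gamma^0}$ is $\Gamma$-equivariant, so it remains onto after taking $\Gamma_1$-invariants.
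\end{proof}

\begin{Lemma}\label{lemsimple}
Let $\Sigma$ be residual and $\Sigma'$ a polar divisor. If $\Sigma'$ is not residual, then $Z_\Sigma$ is regular along $\Sigma'$. If $\Sigma'$ is residual, the pole is simple and the residue is a constant multiple of $Z_{\Sigma'}$.
\end{Lemma}
\begin{proof}
The factors of $Z_\Sigma$ which vanish on $\Sigma'$ are indexed by $\Omega_{\Sigma'}\setminus\Omega_\Sigma$ and $\aD_{\Sigma'}\setminus\aD_\Sigma$. Each has the form $1-e^{nu}$ for a nonzero integer $n$. So the order of the pole is $i(\Sigma')-i(\Sigma)+1=i(\Sigma')+1\le1$. The leading coefficient is a rational multiple of $Z_{\Sigma'}$.
\end{proof}

\subsection{Proof of Theorem \ref{thres}}
Any $\eta$ on no wall can be moved to a generic point without changing $J_\eta$. So $\cJ\subset\cJ(T,Z)$. Apply Lemma \ref{lemrec} to the pair $(T,Z)$, then to the pairs on its right side, and so on. The dimension drops at each step. Thus only finitely many pairs occur, and one value of $d$ serves for all of them. We conclude that $\cJ$ lies in the $R_d$-span of finitely many integrals $\oint_{\Sigma\cap T_\eta}F$. The ring $R_d$ is finite over the Noetherian ring $R$, so $\cJ$ is finitely generated over $R$.

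If the theory is massive, Lemma \ref{lemsimple} shows inductively that each pair which occurs with $F\ne0$ consists of a residual coset $\Sigma$ and a constant multiple of $Z_\Sigma$. $\Box$

\section{Modules}\label{secmod}
Fix a massive theory, a residual coset $\Sigma$ as in (\ref{coset}), a generic point $\eta\in\Sigma_\R$, and a vector $v$ as in Lemma \ref{lemineq}. Put $\ft=\Lie T$ and $\fs=\Lie S$. Let $\Omega^0$ and $\aD^0$ be the finite sets of matter weights and affine roots which vanish at $\eta$.

\subsection{A module for the free fields}
The modes of the $\beta\gamma$-system generate a Weyl algebra with generators $y_\omega,\partial_\omega$ for $\omega\in\Omega$, and relations $[\partial_\omega,y_{\omega'}]=\delta_{\omega\omega'}$. The $y_\omega$ span $z^{1/2}N[z^{\pm1}]$. The generator $y_\omega$ has weight $\omega$ for $T$, $A$ and $L_0$, and $\partial_\omega$ has weight $-\omega$. The vacuum module is freely generated by the $y_\omega$ with $k>0$ and the $\partial_\omega$ with $k<0$, where $\omega=(w_i,f_i,k)$.

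Let $U$ be the span of the $y_\omega$ with $\omega\in\Omega^0$. Let $\fh\subset\fg[z^{\pm1}]$ be the subalgebra spanned by $\ft$ and the root vectors of $\aD^0$. By (\ref{dict}), evaluation at $z=1$ identifies $(\fh,U)$ with $(\fg^{\Gamma_1},N^{\Gamma_1})$. In particular $\fh$ is reductive, and $\fs$ is central in $\fh$ and acts trivially on $U$. Let $\fp\subset\fh$ be the stabilizer of $v\in U$. Lemma \ref{lemineq} gives
\begin{equation}\label{open}
\fh/\fp\cong U,\qquad tv=v,\qquad \fp^{t}=\fs .
\end{equation}

Regard $v$ as a linear function of the variables $y_\omega$, and put
$$
\cD=\Sym(U)\,e^{v},\qquad B=\C[\,y_\omega:\omega(\eta)>0;\ \ \partial_\omega:\omega(\eta)<0\,].
$$
The modes with $\omega\in\Omega^0$ act on $\cD$ by multiplication and differentiation. The other modes act on the Fock space $B$. The space $\cD\otimes B$ differs from the vacuum module in only finitely many pairs of modes, so it is a module over the $\beta\gamma$ vertex algebra. Let $\cF$ be the vacuum module of the ghosts. We obtain a $\mathcal C$-module
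$$
\sC=\cD\otimes B\otimes\cF .
$$

Let $\sC_\fs\subset\sC$ be the subcomplex killed by $b^\xi$ and $\mathcal L^\xi$ for all $\xi\in\fs$. For $\xi\in\fg$ these two operators are residues of fields, hence derivations. So they commute, in the graded sense, with the fields of $\mathcal C_{\rm rel}$. It follows that
$$
\cM=H^\bullet(\sC_\fs,Q)
$$
is a $\cV$-module.

\subsection{Gradings}
For $\kappa=(\xi',u,s)\in\ft\oplus\Lie A\oplus\C$ put $\Lambda(\kappa)=\mathcal L^{\xi'}+K^u+sL_0$. This operator commutes with $Q$. It is a sum over pairs of conjugate modes. The pair $y_\omega,\partial_\omega$ contributes the value of the weight $\omega$ on $\kappa$, multiplied by $y_\omega\partial_\omega$ if $k>0$ and by $\partial_\omega y_\omega$ if $k<0$. Consider the subspace
$$
\fk=\{(s\xi+\sigma(u)+\xi'',\,u,\,s):\ s\in\C,\ u\in\Lie A,\ \xi''\in\fs\},
$$
with $\xi$ and $\sigma$ as in (\ref{coset}). All elements of $\Omega^0$ and $\aD^0$ vanish on $\fk$. So $\Lambda(\fk)$ commutes with $\fh$, acts by zero on $\cD$, and acts diagonally on $B\otimes\cF$. The vector $(\eta,\varphi,1)$ lies in $\fk$, and its eigenspaces in $B\otimes\cF$ are finite-dimensional. Hence so are the $\fk$-weight spaces of $B\otimes\cF$.

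For $\xi'\in\ft$ the operator $b^{\xi'}$ preserves $\sC_\fs$, so $\mathcal L^{\xi'}$ acts by zero on $\cM$. Therefore $L_0$ and the $K^u$ are diagonalizable on $\cM$, and their joint eigenspaces are the $\fk$-weight spaces. For
$$
\kappa=(\xi\log q+\sigma(\log a),\ \log a,\ \log q)
$$
the operator $e^{\Lambda(\kappa)}$ acts on $\cM$ as $q^{L_0}\exp K^{\log a}$.

The element $t$ acts on $B\otimes\cF$ through the $T$-weights. It acts on $\cD$ because it fixes $v$. This action on $\sC$ is compatible with the action of $t$ on $\mathcal C$, which is trivial on $\mathcal C_{\rm rel}$ and commutes with $Q$. So $\cM$ splits into finitely many $\cV$-submodules $\cM_\zeta$, the eigenspaces of $t$ with eigenvalues $\zeta$.

\subsection{Cohomology}
Let $\cF^{\rm hor}\subset\cF$ be the common kernel of the $b^{\xi'}$ with $\xi'\in\fh$, and put $E=B\otimes\cF^{\rm hor}$. The ghost modes dual to $\fh$ span a copy of $\fh^*$, and
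$$
\sC={\textstyle\bigwedge}\fh^*\otimes\cD\otimes E .
$$
For $\xi'\in\fh$, the operator $\mathcal L^{\xi'}$ is a sum of quadratic monomials whose weights vanish at $\eta$. In each monomial either both modes or neither has a weight vanishing at $\eta$. So $\fh$ acts on $\sC$ by a tensor product action. We normalize it to be the coadjoint action on $\bigwedge\fh^*$ and the action by derivations on $\cD$. The constants from normal ordering are included in the action on $E$. They vanish on $\fs$.

\begin{Proposition}\label{propcoh}
The $\fk$-weight spaces of $\cM$ have dimension at most $2^{\dim\fp}$ times that of the corresponding weight spaces of $E^S$. On each weight space,
$$
\str(t\,|\,\cM)=\pm\det(1-t\,|\,\fp/\fs)\,\str(t\,|\,E^S).
$$
The sign is independent of the weight, and the determinant is nonzero.
\end{Proposition}
\begin{proof}
Let $d_{\rm CE}$ be the Chevalley--Eilenberg differential of $\fh$ with coefficients in $\cD\otimes E$. Then $[d_{\rm CE},b^{\xi'}]=\mathcal L^{\xi'}=[Q,b^{\xi'}]$ for $\xi'\in\fh$. So $Q-d_{\rm CE}$ anticommutes with all contractions, and therefore does not raise the degree in $\bigwedge\fh^*$. Since it has total ghost number one, it strictly raises the ghost number in $E$.

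Filter $\sC_\fs$ by the ghost number in $E$. The filtration is $t$-stable, and it is finite on each $\fk$-weight space. The first page of its spectral sequence is
$$
H^\bullet(\fh/\fs,\ \cD\otimes E^S).
$$
The algebra $\fh/\fs$ is reductive, so this agrees with Lie algebra homology up to reversing the degree.

An element $\xi'\in\fh$ acts on the associated graded of $\cD$, filtered by polynomial degree, as multiplication by $\xi'v\in U$. By (\ref{open}) and the Poincar\'e--Birkhoff--Witt theorem, $\cD$ is therefore induced from the trivial $\fp$-module $\C e^v$. Consequently $\cD\otimes E^S$ is induced from the $\fp/\fs$-module $E^S$. By Shapiro's lemma the first page is $H_\bullet(\fp/\fs,E^S)$, compatibly with $t$ and $\fk$.

This homology is computed by the complex $\bigwedge(\fp/\fs)\otimes E^S$, whose weight spaces are finite-dimensional. The dimension bound and the formula for the supertrace follow. The determinant is nonzero because $\fp^t=\fs$.
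\end{proof}

\subsection{Proof of Theorem \ref{thmod}}
We compute the supercharacter of $E$ at a point $x\in T_\eta$. Consider a pair of modes with $\omega\notin\Omega^0$. If it is polarized in $B$ as in the vacuum module, it contributes its factor $(1-x^{\pm\omega})^{-1}$ of $Z$. Otherwise it contributes
$$
\frac{x^{\mp\omega}}{1-x^{\mp\omega}}=-\frac1{1-x^{\pm\omega}} ,
$$
and this happens for finitely many $\omega$. All these geometric series, and their product, converge absolutely on $T_\eta$. The ghost module without the modes $b^{\xi'}$, $\xi'\in\ft$, and their conjugates has the numerator of $Z$ as its supercharacter. Passing to $\cF^{\rm hor}$ divides it by the supercharacter of $\bigwedge(\fh/\ft)^*$. Thus the supercharacter of $E$ is
\begin{equation}\label{chE}
\pm\,Z(x)\,\frac{\prod_{\omega\in\Omega^0}(1-x^{\pm\omega})}{\prod_{\alpha\in\aD^0}(1-x^\alpha)} .
\end{equation}
On $\Sigma$ the monomials indexed by $\Omega^0$ and $\aD^0$ are constant roots of unity. They are equal to $1$ exactly for the elements of $\Omega_\Sigma$ and $\aD_\Sigma$. So the restriction of (\ref{chE}) to $\Sigma$ is a nonzero constant multiple of $Z_\Sigma$.

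Averaging over $\Sigma\cap T_\eta$ extracts the supertrace of $t\,e^{\Lambda(\kappa)}$ on $E^S$, and this series converges absolutely. By Proposition \ref{propcoh}, the modules $\cM_\zeta$ are of finite type and
$$
\sum_\zeta\zeta\,\sch\cM_\zeta=c\oint_{\Sigma\cap T_\eta}Z_\Sigma
$$
with a constant $c\neq0$. $\Box$

\section{Massive theories}\label{secex}
Throughout this section, $\Gamma\subset T\times A$ is a closed subgroup mapping onto $A$. Then $\Gamma^0$ also maps onto $A$, and $\Gamma=\Gamma^0\,(\Gamma\cap T)$.

\subsection{A criterion}
\begin{Lemma}\label{lemcrit}
Suppose that for every $\Gamma$, and every $v\in N^\Gamma$ with $\fg^\Gamma v\ne N^\Gamma$, some element of the stabilizer of $v$ in $\fg^\Gamma$ has nonzero trace on $N^\Gamma/\fg^\Gamma v$. Then the theory is massive.
\end{Lemma}
\begin{proof}
By Rosenlicht's theorem, the conormal space of a general orbit is spanned by differentials of rational invariants. So the stabilizer of a general point acts trivially on the normal space. By the hypothesis this space is zero, which is (M1).

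Let $v$ be as in (M2), and let $\fp$ be its stabilizer in $\fg^{\Gamma^0}$. The trace on $N^{\Gamma^0}/\fg^{\Gamma^0}v$ is a $\Gamma$-invariant linear function on $\fp$. So it is determined by its restriction to $\fp^\Gamma=\Lie(\Gamma\cap T)$. This algebra acts trivially on $N^{\Gamma^0}$, so the trace vanishes. The hypothesis for $\Gamma^0$ gives (M2).
\end{proof}

\subsection{Proof of Proposition \ref{propex}}
Let $a_e$ be the character of $\Gamma$ by which $A$ acts on the summand $e$ of $N$. Since $\Gamma$ maps onto $A$, the $a_e$ are linearly independent over $\Z$. We write characters additively.

\medskip\noindent\emph{Adjoint matter.} Here $N^\Gamma$ is the weight space $\fg_\chi$ of a character $\chi$ of $\Gamma$ of infinite order. The algebra $\fl=\bigoplus_{j\in\Z}\fg_{j\chi}$ is reductive and $\Z$-graded, with $\fl_0=\fg^\Gamma$ and $\fl_1=N^\Gamma$. The grading is given by an element $y\in\ft$. We apply Lemma \ref{lemcrit}. For $v=0$ the element $y$ has the required property.

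For $v\neq0$ we use the graded Slodowy slice, as in \cite[\S2]{KL}. Include $v$ in an $\mathfrak{sl}_2$-triple $(v,h,f)$ with $h\in\fl_0$ and $f\in\fl_{-1}$. Then $\fl_1=[\fl_0,v]\oplus\fl_1^f$, and $h$ has nonpositive eigenvalues on $\fl_1^f$. So $2y-h$ kills $v$ and has positive eigenvalues on the normal space.

\medskip\noindent\emph{Orthogonal and symplectic SQCD.} Let $V_\chi$ be the weight spaces of $\Gamma$ in the standard representation. Then $N^\Gamma=\bigoplus_eV_{-a_e}$. The characters $\pm a_e$ are pairwise distinct, so $\fg^\Gamma$ contains $\bigoplus_e\mathfrak{gl}(V_{-a_e})$. The normal space at $v$ is the sum of those $V_{-a_e}$ in which $v$ has zero component. Scaling these summands fixes $v$, so Lemma \ref{lemcrit} applies.

\medskip\noindent\emph{Quivers.} This case includes SQCD for $SL_n$. Decompose $V_j=\bigoplus_\chi V_{j,\chi}$ under $\Gamma$. Consider the quiver whose vertices are the nonzero $V_{j,\chi}$, with an arrow $V_{j,\chi}\to V_{j',\chi-a_e}$ over each arrow $e:j\to j'$. A point of $N^\Gamma$ is a representation of this quiver, together with a vector in $V_{j,-a_e}$ for each summand $e\cong V_j$ of $N$. Since the $a_e$ are independent, each component of the quiver is an oriented path and carries at most one of these vectors.

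Let $\widetilde G=\prod GL(V_j)$. Its center acts on $N$ through a homomorphism $\rho$ to $A$. The group
$$
K=\{sc:\ s\in T,\ c\ \text{central in }\widetilde G,\ (s,\rho(c))\in\Gamma^0\}
$$
acts trivially on $N^{\Gamma^0}$ and maps onto $\widetilde G/G$. So $G^\Gamma$ has the same orbits in $N^\Gamma$ as $\prod GL(V_{j,\chi})$. Every representation of an oriented path is a sum of interval modules. Thus there are finitely many isomorphism classes of each dimension. Each interval module has dimension at most one at each vertex, so the torus which scales the summands has finitely many orbits on the space at any vertex. Hence there are finitely many orbits in $N^\Gamma$, and (M1) holds.

For (M2), let $T'\subset\widetilde G$ consist of the elements which are scalar on each $V_{j,\chi}$ and act trivially on $N^\Gamma$. It is a torus, with one factor for each component which carries no vector. It contains both $K$ and $\Gamma\cap T$. Under the hypothesis of (M2), $(T'\cap G)^0=(\Gamma\cap T)^0$. So $T'$ is generated by $K$ and $(\Gamma\cap T)^0$, and therefore acts trivially on $N^{\Gamma^0}$. Then so does $\Gamma\cap T$, and $N^\Gamma=N^{\Gamma^0}$. This gives (M2). $\Box$

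\end{document}
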